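\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fprod}{\prod\nolimits_{\cF}}

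\numberwithin{equation}{section}

\begin{document}

\title{Finite extensions of Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Weyl algebra in characteristic zero has no proper overring, finitely generated as a left or right module, inside the division ring of fractions of any filtered quantization of an affine variety. For an endomorphism of the $n$-th Weyl algebra to be invertible, it suffices that the $2n$ generators are integral over its image. The same method identifies the finite extensions of a ring of differential operators inside such division rings with finite \'etale covers, and shows that finite endomorphisms of central quotients of semisimple enveloping algebras are automorphisms. We also determine the possible left and right ranks of a Weyl algebra bimodule that is finitely generated on both sides.
\end{abstract}

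\section*{Introduction}

Let $K$ be a field of characteristic zero and $A_n=A_n(K)$ the $n$-th Weyl algebra. Lauritzen and Thomsen \cite{LT} proved that an endomorphism of $A_n$ is invertible as soon as $A_n$ is finitely generated as a left or right module over its image. Some hypothesis is needed here. The Dixmier conjecture fails for $n\geq 3$ by Alp\"oge's counterexample to the Jacobian conjecture (see \cite[\S1.1]{KBF}), and counterexamples for $n=2$ are given in \cite{Pencils}.

The commutative fact behind their theorem, that affine space has no nontrivial connected finite \'etale cover, does not ask the cover to be another affine space. We prove a noncommutative statement of this kind. Let $U$ be a filtered $K$-algebra whose associated graded algebra is commutative, finitely generated and geometrically integral, and let $Q(U)$ be its division ring of fractions. If
$$
A_n\subset B\subset Q(U)
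$$
and the ring $B$ is finitely generated as a left or right $A_n$-module, then $B=A_n$ (Theorem \ref{theorem:main}). Here $U$ can be a Weyl algebra of any rank, the enveloping algebra of any finite dimensional Lie algebra, or the ring of differential operators on any smooth affine variety. The embedding need not respect filtrations. The case $B=U\cong A_n$ is the theorem of \cite{LT}. Taking for $B$ a domain Morita equivalent to $A_n$ gives, for every $n$, the module-finite case of the generalized Dixmier conjecture discussed in \cite[\S1.2]{KBF}.

For endomorphisms we also weaken the hypothesis of \cite{LT} to one monic equation for each of the $2n$ generators (Theorem \ref{theorem:integral}). In the language of bimodules, \cite{LT} says that a bimodule which is free of rank one on one side and finitely generated on the other is free of rank one on both. We find that the left and right ranks of the nonzero bimodules finitely generated on both sides are exactly $(1,1)$ and all pairs $(a,b)$ with $a,b\geq 2$ (Theorem \ref{theorem:ranks}).

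The smaller ring can be varied too. The finite extensions of $D(X)$ inside the rings $Q(U)$ are the rings $D(Y)$ for finite \'etale covers $Y\to X$ (Theorem \ref{theorem:DX}). For a class of quantized symplectic cones, the rank of a finite extension is the degree of a connected \'etale cover of the smooth locus (Theorem \ref{theorem:cone}). In particular, the theorem of \cite{LT} holds for central quotients of semisimple enveloping algebras and for spherical rational Cherednik algebras (Corollary \ref{corollary:cone}).

Earlier work on finite extensions concerns fixed rings of finite groups, see Smith \cite{Smith}, Alev and Polo \cite{AP}, and Tikaradze \cite{Tik}. The last paper is closest to ours. We borrow two of its ideas: bounding a degree modulo $p$ by an integral equation, and recognizing $D(Y)$ by Kashiwara's theorem. Its results are not used (cf.~Remark \ref{remark:torus}). We do not know whether Theorem \ref{theorem:main} holds for an arbitrary domain $B$. For $D(X)$ the corresponding statement is false.

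The proof reduces to large positive characteristic through ultraproducts, as in \cite{LT}. There the larger division ring is obtained from the smaller one by extending the center, so the degree function of $A_n$ extends to $B$. The extension is bounded independently of $p$ and survives in characteristic zero. Neither the \'etaleness of the map of centers nor a bound on the degree of an inverse is needed. We do need the embedding of $A_n$ to stay injective modulo $p$. This rests on Theorem \ref{theorem:symbols}, which is proved in Section \ref{section:symbols} using only the notions in \S\ref{subsection:degrees} and \S\ref{subsection:quantizations}.

\section{Degrees and ultraproducts}

Throughout, $n\geq 1$ and varieties are irreducible. The standard generators $x_1,\dots,x_n,\partial_1,\dots,\partial_n$ of $A_n$ are denoted $z_1,\dots,z_{2n}$.

\subsection{Degree functions}\label{subsection:degrees}

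A \emph{degree function} on a ring $E$ is a map $\nu:E\to \frac1e\ZZ\cup\{-\infty\}$, for some integer $e\geq1$, such that $\nu(1)=0$, $\nu(a)=-\infty$ exactly for $a=0$, and
$$
\nu(a-b)\leq\max\{\nu(a),\nu(b)\},\qquad \nu(ab)\leq\nu(a)+\nu(b).
$$
On an algebra over a field, nonzero scalars are required to have degree zero. We write $\gr E$ for the graded ring of the filtration $E_{\leq j}=\{a\mid\nu(a)\leq j\}$ and $\sigma(a)\in\gr E$ for the symbol of $a\neq0$. If $\gr E$ is reduced, then $\nu(a^j)=j\,\nu(a)$. If $\gr E$ is a domain, we call $\nu$ a \emph{valuation}.

We say that $\nu$ has \emph{gap} $d>0$ if
$$
\nu([a,b])\leq\nu(a)+\nu(b)-d
$$
for all $a,b\in E$. Then $\gr E$ is commutative, and the commutator induces a Poisson bracket of degree $-d$ on it. A valuation on a noetherian domain $A$ extends uniquely to the division ring of fractions $Q(A)$. The gap is preserved, since $[a^{-1},b]=-a^{-1}[a,b]a^{-1}$.

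\begin{lemma}\label{lemma:words}
Let $\nu$ be a degree function with gap $d$ on $E$, and $t\in E$ a unit with $\nu(t^{-1})=-\nu(t)$. Consider a product of $s$ factors $t^{-1}$ and further factors $b_1,\dots,b_l$, the latter occurring in this order. Call the sum of the degrees of all its factors its weight. Then the product equals $t^{-s}b_1\cdots b_l$ plus a sum of products with $s+1$ factors $t^{-1}$, in which one $b_i$ is replaced by $[t,b_i]$. Their weights are smaller by at least $d$.
\end{lemma}
\begin{proof}
Move the factors $t^{-1}$ to the left using $b\,t^{-1}=t^{-1}b+t^{-1}[t,b]\,t^{-1}$.
\end{proof}

\subsection{Quantizations}\label{subsection:quantizations}

\begin{definition}
A quantization over a field $k$ is a $k$-algebra $U$ with a degree function $\deg$, taking values in $\NN$ on $U\setminus\{0\}$, such that $\gr U$ is a finitely generated, commutative and geometrically integral $k$-algebra. A quantization $A$ over $\CC$ is of Weyl type if $\gr A$ has Krull dimension $2n$ and $Q(A)$ contains a subalgebra isomorphic to $A_n(\CC)$.
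\end{definition}

A quantization $U$ is a noetherian domain, its degree has gap $1$, and $\GK U=\dim\gr U$ by \cite{McS}. We will use that $\GK$ drops on passing to a proper quotient of $U$, and that it is unchanged in ring extensions which are finitely generated as modules on one side \cite[Propositions 3.15 and 5.5]{KL}. The following quantizations are of Weyl type.
\begin{enumerate}[(i)]
\item The Weyl algebra with the Bernstein degree $\deg z_i=1$. It has gap $2$.
\item The ring $D(X)$ of differential operators on a smooth affine variety of dimension $n$, with the order as degree. Local \'etale coordinates and the dual vector fields give a copy of $A_n$ in $Q(D(X))$.
\item The quotient $U_\chi(\fg)$ of the enveloping algebra of a semisimple Lie algebra $\fg\neq0$ by a central character. Here $\gr U_\chi(\fg)$ is the coordinate ring of the nilpotent cone \cite{Kostant}, and $Q(U_\chi(\fg))\cong Q(A_n)$ by \cite{Conze}.
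\item The spherical rational Cherednik algebra, at $t=1$, of a complex reflection group $W\subset GL(\mathfrak h)$. It quantizes $(\mathfrak h\oplus\mathfrak h^*)/W$ with gap $2$ and has the same division ring of fractions as $D(\mathfrak h^{\reg}/W)$, see \cite{EG}.
\end{enumerate}

The \emph{rank} of a left module $M$ over a noetherian domain $A$ is the dimension of $Q(A)\otimes_AM$. An element $b$ of an overring is \emph{left integral} over $A$ if $b^m\in A+Ab+\cdots+Ab^{m-1}$ for some $m$. By the ascending chain condition, this holds for every $b$ if the overring is a finitely generated left $A$-module.

\begin{lemma}\label{lemma:divisionring}
Let $A\subset B$ be subrings of a division ring, where $A$ is noetherian and $B$ has finite rank $r$ as a left $A$-module. Then $E=Q(A)B=\{a^{-1}b\mid 0\neq a\in A,\ b\in B\}$ is a division ring of left dimension $r$ over $Q(A)$.
\end{lemma}
\begin{proof}
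The elements $y$ with $Ey\subset E$ form a ring $E'$ with $B\subset E'\subset E$. Right multiplication by $0\neq y\in E'$ is an injective linear endomorphism of the finite dimensional space $E$, hence bijective. So $E'$ is a division ring. It therefore contains $Q(A)$ and equals $E$.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}\label{subsection:reduction}

Fix a non-principal ultrafilter $\cF$ on the set of primes. ``For almost all $p$'' means for all $p$ in some member of $\cF$. Let $k_p$ be an algebraic closure of $\ZZ/p\ZZ$. The ultraproduct $\fprod k_p$ is algebraically closed, of characteristic zero and of the cardinality of the continuum. We identify it with $\CC$. A finitely generated subring $R\subset\CC$ is finitely presented, so its inclusion is induced by homomorphisms $R\to k_p$ defined for almost all $p$.

Let $U$ be a quantization over $\CC$. Lifting a finite homogeneous presentation of $\gr U$, commutators included, gives a finite presentation of $U$. This defines a filtered algebra $U_R$ over a finitely generated subring $R\subset \CC$, with $\gr U_R$ commutative and finitely generated. After inverting an element of $R$, we may assume that $\gr U_R$ is a free $R$-module and that its geometric fibers are domains of dimension $\dim\gr U$, normal if $\gr U$ is normal \cite[\S\S6.9, 9.2, 9.7, 9.9]{EGA}. Then $U_p=U_R\otimes_Rk_p$ is a quantization with $\gr U_p=\gr U_R\otimes_Rk_p$ and the same gap as $U$.

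By freeness, $\gr U$ embeds in $\fprod\gr U_p$. Hence we have embeddings
$$
U\subset\fprod U_p\qquad\text{and}\qquad Q(U)\subset\fprod Q(U_p).
$$
We write $(y_p)$ for a sequence representing $y\in Q(U)$. The following properties will be used.
\begin{enumerate}[(R1)]
\item Finitely many equations in $Q(U)$ hold in $Q(U_p)$ for almost all $p$. Also $\deg y_p=\deg y$ for almost all $p$.
\item If $y_1,\dots,y_s\in Q(U)$ have algebraically independent symbols, then so do their reductions for almost all $p$. This follows from Chevalley's constructibility theorem applied over $R$.
\item If the homogeneous component $(\gr U)_j$ is finite dimensional, then it equals $\fprod(\gr U_p)_j$.
\end{enumerate}
If $A$ is a second quantization, then by (R1) an algebra homomorphism $\iota:A\to Q(U)$ is induced by homomorphisms $\iota_p:A_p\to Q(U_p)$.

\begin{proposition}\label{proposition:reduction}
Let $A$ be of Weyl type and $\iota:A\to Q(U)$ injective. Then for almost all $p$, the map $\iota_p$ is injective and $Q(A_p)$ is finite dimensional over its center.
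\end{proposition}
\begin{proof}
Let $2n=\dim\gr A$. The map $\iota$ extends to $Q(A)$, which contains $A_n(\CC)$. By Theorem \ref{theorem:symbols}, there are $2n$ elements of $\iota(Q(A))$ with algebraically independent symbols in $\gr Q(U)$. The symbol of a fraction is a quotient of symbols, so these elements can be chosen in $\iota(A)$. By (R2), the ordered monomials in their reductions are linearly independent. Thus $\GK\iota_p(A_p)\geq2n=\GK A_p$, and $\iota_p$ is injective.

Now apply Theorem \ref{theorem:symbols} to $A_n(\CC)\subset Q(A)$, with the degree of $A$. The image of $A_n(k_p)$ in $Q(A_p)$ satisfies a polynomial identity, and so does its division ring of fractions $H$. By (R2), the finitely generated field $\Frac(\gr A_p)$ is algebraic over $\Frac(\gr H)$. Hence $\gr Q(A_p)$ has a finite homogeneous basis over $\gr H$. By successive approximation, lifts of this basis span the completion of $Q(A_p)$ over the completion $\widehat H$ of $H$. So $Q(A_p)$ embeds in a matrix ring over $\widehat H$. As $\widehat H$ satisfies the identities of $H$, Kaplansky's theorem shows first that $\widehat H$ and then that $Q(A_p)$ is finite dimensional over its center.
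\end{proof}

\section{Division rings in positive characteristic}

In this section $Q\subset E$ are division rings of characteristic $p>0$ with centers $F$ and $F'$. We assume that $Q$ is finite dimensional over $F$ and that $E$ has left dimension $r<p$ over $Q$. Then $E$ embeds in a matrix ring over $F$, so $E$ is finite dimensional over $F'$.

\subsection{Centers}

The next result is close to Etingof's theorem that a filtered deformation of a commutative domain can only have a power of $p$ as its PI degree \cite{Etingof}. Playing such a degree against an index prime to $p$ is an idea from \cite{CEW}. We give a direct proof.

\begin{proposition}\label{proposition:center}
Suppose that $E$ has a valuation with $\gr E$ commutative. Then $F\subset F'$ and $E=Q\otimes_FF'$. In particular, $[F':F]=r$.
\end{proposition}
\begin{proof}
Let $C$ be the centralizer of the division subalgebra $F'Q$ of $E$. By the double centralizer theorem, $[C:F']=[E:F'Q]\leq r$. So the minimal polynomial over $F'$ of an element $y\in C$ has degree $s<p$. After subtracting an element of $F'$ from $y$, we may assume that its coefficient of $T^{s-1}$ is zero. By Wedderburn's factorization theorem \cite[(16.9)]{Lam}, the polynomial equals $(T-y_1)\cdots(T-y_s)$ for conjugates $y_i$ of $y$. Hence $y_1+\cdots+y_s=0$. If $y\neq0$, then every $y_i$ has symbol $\sigma(y)$, because $\gr E$ is commutative. This gives $s\,\sigma(y)=0$, which is impossible.

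Therefore $C=F'$. It follows that $F\subset F'$ and $E=F'Q$. The surjection $Q\otimes_FF'\to E$ is injective, since its source is simple.
\end{proof}

\subsection{Extending a valuation}

The valuation below is not assumed to be related to the one in Proposition \ref{proposition:center}. The construction is an instance of the tensor product of gauges in \cite{TW}.

\begin{proposition}\label{proposition:extend}
Suppose that $E=Q\otimes_FF'$, and let $w$ be a nontrivial $\ZZ$-valued valuation on $Q$ with gap $d$. Then $w$ extends to a degree function $\nu:E\to\frac1{r!}\ZZ\cup\{-\infty\}$ with gap $d$, such that $\gr E$ is reduced. Moreover, there is a basis $f_1,\dots,f_r$ of $E$ over $Q$ with
\begin{equation}\label{eq:split}
\nu(q_1f_1+\cdots+q_rf_r)=\max_j\,\{w(q_j)+\nu(f_j)\}\qquad(q_j\in Q).
\end{equation}
\end{proposition}
\begin{proof}
The restriction of $w$ to $F$ is nontrivial, as $Q$ is algebraic over $F$. Let $w_1,\dots,w_s$ be its extensions to $F'$. Their ramification indices are at most $r$, so they take values in $\frac1{r!}\ZZ$. Put $\nu=\max_iw_i$ on $F'$. By the approximation theorem,
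$$
\gr F'=\gr_{w_1}F'\times\cdots\times\gr_{w_s}F'.
$$
The extension $F'/F$ is separable because $r<p$, and $w$ is discrete. The fundamental equality for ramification indices and residue degrees therefore shows that $\gr F'$ has dimension $r$ over $\gr F$. Choose $f_1=1,f_2,\dots,f_r\in F'$ whose symbols form a basis. Then $f_1,\dots,f_r$ is a basis of $F'$ over $F$, and \eqref{eq:split} holds for $q_j\in F$. We use \eqref{eq:split} to define $\nu$ on $E$.

For $q\in Q$ and $f\in F'$ we have $\nu(qf)=w(q)+\nu(f)$. The identities
$$
(qf)(q'f')=qq'\,ff'\qquad\text{and}\qquad[qf,q'f']=[q,q']\,ff'
$$
now show that $\nu$ is a degree function with gap $d$, and $\gr E=\gr Q\otimes_{\gr F}\gr F'$. The algebra $\Frac(\gr F)\otimes_{\gr F}\gr F'$ is a product of field extensions of degree $<p$. It is thus separable and stays reduced after extending scalars to $\Frac(\gr Q)$. The resulting ring contains $\gr E$.
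\end{proof}

\section{The main result}

From now on $\deg$ denotes the degree function of the smaller algebra $A$. The degree of $U$ enters only through Propositions \ref{proposition:reduction} and \ref{proposition:center}. We treat left modules. Passing to opposite rings gives the same conclusions for right modules. We begin in positive characteristic.

\begin{lemma}\label{lemma:modp}
Let $A$ and $U$ be quantizations over a field of characteristic $p>0$. Assume that $\deg$ is nontrivial with gap $d$ and that $Q(A)$ is finite dimensional over its center. Let $A\subset B\subset Q(U)$ be algebras, with $B$ a finitely generated left $A$-module of rank $r<p$. Then $\deg$ extends to a degree function $\nu$ on $E=Q(A)B$ with the properties in Proposition \ref{proposition:extend}. Furthermore, $\gr B$ is a finitely generated $\gr A$-module and $\nu(b)\geq0$ for $0\neq b\in B$.
\end{lemma}
\begin{proof}
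By Lemma \ref{lemma:divisionring}, $E$ is a division ring. It inherits from $Q(U)$ a valuation with commutative graded ring. So Proposition \ref{proposition:center} applies, and then Proposition \ref{proposition:extend} applies with $w=\deg$. Expand generators of $B$ in the basis $f_1,\dots,f_r$ and take a common right denominator $t\in A$ of the coefficients. Then $B\subset\bigoplus_jAt^{-1}f_j$, and by \eqref{eq:split}
$$
\gr B\subset\bigoplus_j\,(\gr A)\,\sigma(t)^{-1}\sigma(f_j).
$$
Hence $\gr B$ is finitely generated and $\nu$ is bounded below on $B\setminus\{0\}$. Since $\nu(b^j)=j\,\nu(b)$, no nonzero $b\in B$ has negative degree.
\end{proof}

The next lemma carries $\nu$ to characteristic zero. Its upper bound is obtained as in \cite{Tik}.

\begin{lemma}\label{lemma:transfer}
Let $A$ and $U$ be quantizations over $\CC$, where $A\subset Q(U)$ is of Weyl type with gap $d$. Let $b_1,\dots,b_m\in Q(U)$ be left integral over $A$. Denote by $B$ the ring generated by $A$ and the $b_i$, and by $B_p\subset Q(U_p)$ the ring generated by $A_p$ and the $b_{i,p}$. Suppose that there is an $N$ such that $B_p$ is a finitely generated left $A_p$-module of rank at most $N$ for almost all $p$.

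Then $\deg$ extends to a degree function $\nu$ on $B$ with gap $d$, such that $\nu\geq0$ on $B\setminus\{0\}$ and $\gr B$ is reduced and torsion free over $\gr A$. The hypotheses hold for every ring $B$ with $A\subset B\subset Q(U)$ that is finitely generated as a left $A$-module.
\end{lemma}
\begin{proof}
By Proposition \ref{proposition:reduction} and Lemma \ref{lemma:modp}, for almost all $p$ we have a degree function $\nu_p$ on $E_p=Q(A_p)B_p$ with values in $\frac1{N!}\ZZ$. Write $b_i^l=\sum_{j<l}a_jb_i^j$ with $a_j\in A$, and choose $c\geq 0$ with $\deg a_j\leq c$ for all $j$. If $b_i\neq0$, then for almost all $p$ we have $\nu_p(b_{i,p})\geq0$ and
$$
l\,\nu_p(b_{i,p})\leq c+(l-1)\,\nu_p(b_{i,p}),
$$
so $\nu_p(b_{i,p})\leq c$. It follows that for each nonzero $b\in B$, the number $\nu_p(b_p)$ lies between $0$ and a constant for almost all $p$. Only finitely many values are possible, so one of them, $\nu(b)$, is taken for almost all $p$. This defines a degree function with gap $d$ extending $\deg$, and $\gr B$ embeds in $\fprod\gr B_p$. Each $\gr B_p$ is reduced and, by \eqref{eq:split}, torsion free over $\gr A_p$. These properties pass to $\gr B$.

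For the last claim, let $b_1=1,b_2,\dots,b_m$ generate $B$ as a left module. They are left integral. Finitely many equations express that $\sum Ab_i$ is stable under right multiplication by the $b_j$ and by the algebra generators of $A$. By (R1), $B_p=\sum A_pb_{i,p}$ for almost all $p$, and we can take $N=m$.
\end{proof}

\begin{lemma}\label{lemma:bernstein}
Let $B$ be a domain over $\CC$ containing $A=A_n(\CC)$, with $\GK B=2n$. If the Bernstein degree extends to a degree function $\nu$ on $B$ with gap $2$ and $\nu\geq0$ on $B\setminus\{0\}$, then $B=A$.
\end{lemma}
\begin{proof}
Otherwise choose $b\in B\setminus A$ of minimal degree. Since $\nu([z_i,b])\leq\nu(b)-1$, all $[z_i,b]$ lie in $A$. So $\ad b$ restricts to a derivation of $A$. Every derivation of $A$ is inner \cite[4.6.8]{Dixmier}, so $c=b-a$ commutes with $A$ for some $a\in A$. As $A$ is simple with center $\CC$, the map $A\otimes\CC[c]\to B$ is injective. If $c$ were transcendental, we would get $\GK B\geq2n+1$. Thus $\CC[c]$ is a finite dimensional domain, $c\in\CC$ and $b\in A$. This is a contradiction.
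\end{proof}

\begin{theorem}\label{theorem:main}
Let $U$ be a quantization over a field $K$ of characteristic zero, and let $A\subset B\subset Q(U)$ be $K$-subalgebras with $A\cong A_n(K)$. If $B$ is finitely generated as a left or right $A$-module, then $B=A$.
\end{theorem}
\begin{proof}
For $K=\CC$, combine Lemmas \ref{lemma:transfer} and \ref{lemma:bernstein}. In general, write $B=\sum Ab_i$ with $b_1=1$. There are a finitely generated subfield $K_0\subset K$ and a quantization $U_0$ over $K_0$ with $U=U_0\otimes K$, such that the $z_i$ and $b_i$ lie in $Q(U_0)$ and $B_0=\sum A_n(K_0)b_i$ is a ring. Embed $K_0$ in $\CC$. Then
$$
A_n(\CC)\subset B_0\otimes_{K_0}\CC\subset Q(U_0\otimes_{K_0}\CC).
$$
The first inclusion is an equality by the complex case. Hence $B_0=A_n(K_0)$ and $B=A$.
\end{proof}

In a noncommutative ring, integrality of a set of algebra generators does not in general imply finite generation as a module. For endomorphisms of $A_n$ it is nevertheless enough.

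\begin{theorem}\label{theorem:integral}
Let $K$ be a field of characteristic zero and $S$ the image of a $K$-algebra endomorphism of $A_n(K)$. If each of $z_1,\dots,z_{2n}$ is left integral over $S$, then $S=A_n(K)$.
\end{theorem}
\begin{proof}
As above we may assume that $K=\CC$. We apply Lemma \ref{lemma:transfer} with $A=S\cong A_n(\CC)$, $B=U=A_n(\CC)$ and $b_i=z_i$. Suppose that the integral equations have degree at most $m$. For almost all $p$, the left module $\sum_{j<m}S_pz_i^j\subset A_n(k_p)$ is stable under right multiplication by $z_i$. It therefore contains the ring $S_p[z_i^p]$, which is consequently a finitely generated left $S_p$-module of rank at most $m$. The elements $z_i^p$ are central, so $S_p[z_1^p,\dots,z_{2n}^p]$ is finitely generated of rank at most $m^{2n}$. This ring is all of $A_n(k_p)$, because any $2n$ elements satisfying the Weyl relations generate $A_n(k_p)$ over its center $k_p[z_1^p,\dots,z_{2n}^p]$, see \cite[Theorem 1.7]{LT2}. So Lemma \ref{lemma:transfer} applies, and Lemma \ref{lemma:bernstein} finishes the proof.
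\end{proof}

\subsection{Ranks of bimodules}

Bimodules are understood to have the same action of $K$ on both sides.

\begin{theorem}\label{theorem:ranks}
Let $A=A_n(K)$, where $K$ has characteristic zero. There is a nonzero $A$-bimodule, finitely generated on both sides, of left rank $a$ and right rank $b$ if and only if $a=b=1$ or $a,b\geq2$.
\end{theorem}
\begin{proof}
Let $V$ be such a bimodule. Its left torsion submodule $T$ is a subbimodule, so it has finitely many generators as a right module. By the Ore condition they have a common nonzero left annihilator. Since $A$ is simple, $T=0$. By symmetry $V$ is torsion free on both sides, and $a,b\geq1$.

Suppose that $a=1$. As a left module, $V$ is then isomorphic to a nonzero left ideal $I$. Its endomorphisms are the right multiplications by the elements of
$$
B=\{q\in Q(A)\mid Iq\subset I\}.
$$
The right action on $V$ is thus given by an embedding $\rho:A\to B$. For $0\neq v\in I$, the map $q\mapsto vq$ embeds $B$ in $V$ as a right $\rho(A)$-module. So $B$ is finitely generated, and $B=\rho(A)$ by Theorem \ref{theorem:main}. As $I$ is a right ideal of $B$, we get $b=1$. In the same way $b=1$ implies $a=1$.

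The bimodule $A$ has ranks $(1,1)$. For $a,b\geq2$ put $f=xy^a+x^by$, and consider the operators
$$
\nabla_x=\partial_x+\frac{\partial f}{\partial x}=\partial_x+y^a+bx^{b-1}y,\qquad
\nabla_y=\partial_y+\frac{\partial f}{\partial y}=\partial_y+x^b+axy^{a-1}
$$
on $V=K[x,y]$. The pairs $(x,\nabla_x)$ and $(y,\nabla_y)$ generate commuting copies of $A_1$. Since $A_1$ is isomorphic to its opposite, $V$ is an $A_1$-bimodule. As a polynomial in $y$, the element $\nabla_x^j(y^l)$ is monic of degree $aj+l$. Hence $1,y,\dots,y^{a-1}$ is a basis of $V$ over the first copy. Likewise $1,x,\dots,x^{b-1}$ is a basis over the second. The $A_n$-bimodule $V\otimes_KA_{n-1}$, where $A_0=K$, has ranks $(a,b)$.
\end{proof}

\subsection{Differential operators}

We work over $\CC$ and first recall a standard criterion.

\begin{lemma}\label{lemma:etale}
Let $X$ be a smooth affine variety and $G\supset\cO(X)$ a reduced commutative algebra, finitely generated as an $\cO(X)$-module. If the vector fields that extend to derivations of $G$ span every tangent space of $X$, then $G$ is \'etale over $\cO(X)$.
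\end{lemma}
\begin{proof}
These vector fields act on the $\cO(X)$-modules $G$ and $\Omega_{G/\cO(X)}$, subject to the Leibniz rule. They therefore preserve the Fitting ideals of both modules, and each of these ideals is $0$ or $\cO(X)$. So both modules are locally free. The second vanishes at the generic point, since $G$ is reduced and the characteristic is zero.
\end{proof}

\begin{theorem}\label{theorem:DX}
Let $X$ be a smooth affine variety of positive dimension, $U$ a quantization and $D(X)\subset B\subset Q(U)$ subalgebras. If $B$ is finitely generated as a left or right $D(X)$-module, then there is a connected finite \'etale cover $Y\to X$ such that $B$ is isomorphic to $D(Y)$ as an extension of $D(X)$.
\end{theorem}
\begin{proof}
Extend the order to a degree function $\nu$ on $B$ by Lemma \ref{lemma:transfer}. For $f\in\cO(X)$ we have $\nu([f,b])\leq\nu(b)-1$, so $\ad f$ is locally nilpotent. This means that the bimodule $B$ is supported on the diagonal of $X\times X$. Let $C$ be the centralizer of $\cO(X)$ in $B$. By Kashiwara's theorem \cite[Theorem 1.6.1]{HTT}, used as in \cite{Tik}, the multiplication maps
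\begin{equation}\label{eq:kashiwara}
D(X)\otimes_{\cO(X)}C\longrightarrow B\longleftarrow C\otimes_{\cO(X)}D(X)
\end{equation}
are bijective. By faithful flatness, $C$ is a finitely generated $\cO(X)$-module. Its nonzero elements are integral over $\cO(X)$ and $\gr B$ is reduced, so they have degree $0$. Their commutators have negative degree and vanish. Thus $C$ is a commutative domain, and $Y=\Spec C$ is finite over $X$.

For a vector field $\theta$ on $X$, the derivation $\ad\theta$ preserves $C$ and extends $\theta$. By Lemma \ref{lemma:etale}, $Y\to X$ is \'etale. The vector fields on $Y$ are then the elements of $C\otimes_{\cO(X)}\operatorname{Der}\cO(X)$, and $c\otimes\theta\mapsto c\,\theta$ defines a homomorphism $D(Y)\to B$. Since $D(Y)=C\otimes_{\cO(X)}D(X)$, it is bijective by \eqref{eq:kashiwara}.
\end{proof}

Every connected finite \'etale cover occurs, as one sees by taking $U=D(Y)$. Call an endomorphism of an algebra \emph{finite} if the algebra is finitely generated as a left or right module over the image.

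\begin{corollary}
If $X$ has Euler characteristic $\chi(X)\neq0$, then every finite endomorphism of $D(X)$ is an automorphism.
\end{corollary}
\begin{proof}
The endomorphism is injective, because $D(X)$ is simple. By Theorem \ref{theorem:DX} it is the inclusion $D(X)\subset D(Y)$, for an \'etale cover of some degree $r$, followed by an isomorphism $D(Y)\cong D(X)$. The Hochschild homology $HH_i(D(X))$ is $H^{2\dim X-i}(X,\CC)$ by \cite{Wodzicki}. Hence $\chi(X)=\chi(Y)=r\,\chi(X)$ and $r=1$.
\end{proof}

The squaring map of $\CC^*$ shows that the condition on $\chi(X)$ cannot be omitted.

\subsection{Symplectic cones}

Here $A$ is a quantization of Weyl type with gap $d$ and $(\gr A)_0=\CC$. We assume that $X=\Spec\gr A$ is normal, of dimension $2n$, and that the Poisson bracket of degree $-d$ is nondegenerate on the smooth locus $X^{\reg}$. Bimodules which come with a compatible good filtration were related to the fundamental group of $X^{\reg}$ by Losev \cite{Losev}, for $X$ with symplectic singularities. The point below is that such a filtration exists on $B$.

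\begin{theorem}\label{theorem:cone}
Let $U$ be a quantization and $A\subset B\subset Q(U)$ subalgebras, with $B$ finitely generated of rank $r$ as a left or right $A$-module. For the degree function of Lemma \ref{lemma:transfer}, $\gr B$ is finite over $\gr A$, and $\Spec\gr B\to X$ restricts to a connected \'etale cover of $X^{\reg}$ of degree $r$. If $r=1$, then $B=A$.
\end{theorem}
\begin{proof}
Put $G=\gr B$ and keep the notation from the proof of Lemma \ref{lemma:transfer}. Since $\nu_p(a_p^{-1}b_p)=\nu(b)-\deg a$ for almost all $p$, the same recipe extends $\nu$ to a degree function with gap $d$ on the division ring $E=Q(A)B$. Let $\widehat E$ be the completion of $E$.

We first show that $G$ is finite over $\gr A$. Let $\beta\in G$ be homogeneous of degree $\gamma$. By Lemma \ref{lemma:modp}, $\beta_p$ is integral over the normal domain $\gr A_p$. So the characteristic polynomial of $\beta_p$ on the free $\gr Q(A_p)$-module $\gr E_p$ has coefficients in $\gr A_p$. This polynomial has degree at most $N$, and its coefficients are homogeneous of degree at most $N\gamma$. By (R3) we obtain a monic equation for $\beta$ over $\gr A$. Elements of $B$ whose symbols are linearly independent over $\gr A$ are linearly independent over $A$, so $G$ has rank at most $r$. Being also reduced and torsion free, $G$ lies in the integral closure of $\gr A$ in a finite product of finite field extensions of $\Frac(\gr A)$. Hence $G$ is finite.

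The following observation will be used twice.
\begin{enumerate}
\item[$(*)$] If $M\subset M'$ are left $A$-submodules of $\widehat E$, such that $\gr M'$ is finitely generated and $\gr M'/\gr M$ is torsion, then $M'/M$ is torsion.
\end{enumerate}
Indeed, $\dim(M'_{\leq j}/M_{\leq j})=O(j^{2n-1})$, whereas $\dim A_{\leq j}$ grows like $j^{2n}$. Take $M'=B$, and let $M$ be generated by lifts of a maximal linearly independent set of homogeneous elements of $G$. Then $(*)$ shows that $G$ has rank exactly $r$. If $r=1$, normality gives $G=\gr A$ and hence $B=A$. In general, Hamiltonian vector fields on $X$ extend to the Poisson algebra $G$. So $G$ is \'etale over $X^{\reg}$ by Lemma \ref{lemma:etale}.

It remains to prove connectedness. The ring of functions on the cover is $G'=\bigcap_fG_f$, where $f$ runs through the nonzero homogeneous elements of $\gr A$ with $X_f$ smooth. It is finite over $\gr A$, because $X$ is normal, $X\setminus X^{\reg}$ has codimension at least two, and $G$ is torsion free. Let $\epsilon\neq0$ be an idempotent of $G'$. It is homogeneous of degree $0$.

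For $f=\sigma(t)$ as above, with $t\in A$, let $\Lambda_t\subset\widehat E$ be the closure of the ring generated by $B$ and $t^{-1}$. Repeated use of Lemma \ref{lemma:words} shows that $\bigcup_st^{-s}B$ is dense in $\Lambda_t$. Hence $\gr\Lambda_t=G_f$, and by completeness $\epsilon$ lifts to an idempotent $e_t\in\Lambda_t$ of degree $0$. If $y$ lies in $e_t\widehat E(1-e_t)$ or in $(1-e_t)\widehat Ee_t$, then $[e_t,y]=\pm y$, and the gap forces $y=0$. So $e_t$ is central in $\widehat E$. For two choices $t$ and $t'$, the difference $\delta=e_t-e_{t'}$ has negative degree and satisfies $\delta^3=\delta$, so $\delta=0$. Thus a single idempotent $e$ lies in all the rings $\Lambda_t$, and
$$
G\subset\gr(B+Be)\subset G'.
$$
By $(*)$, $ae\in B$ for some nonzero $a\in A$. So $e$ belongs to the division ring $E$. We conclude that $e=1$ and $\epsilon=1$.
\end{proof}

\begin{corollary}\label{corollary:cone}
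If the \'etale fundamental group of $X^{\reg}$ is finite, then every finite endomorphism of $A$ is an automorphism. This applies to $U_\chi(\fg)$ for every semisimple $\fg$ and every $\chi$, and to all spherical rational Cherednik algebras at $t=1$.
\end{corollary}
\begin{proof}
A finite endomorphism $\varphi$ is injective, since $\GK\varphi(A)=\GK A$. If $A$ has rank $r$ over $\varphi(A)$, then it is finitely generated of rank $r^j$ over $\varphi^j(A)\cong A$. By Theorem \ref{theorem:cone} with $U=A$, the numbers $r^j$ are bounded by the order of the fundamental group. Hence $r=1$ and $\varphi(A)=A$.

The nilpotent cone is normal, and its smooth locus is the principal nilpotent orbit \cite{Kostant}. This orbit is symplectic, and its fundamental group is the center of the simply connected group with Lie algebra $\fg$. The smooth locus of the normal variety $(\mathfrak h\oplus\mathfrak h^*)/W$ is symplectic with fundamental group $W$.
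\end{proof}

\subsection{Arbitrary domains}

We have not been able to decide whether every domain over $\CC$ that is finitely generated as a module over a subalgebra $A_n(\CC)$ equals this subalgebra. Two examples limit the possible arguments.

\begin{remark}\label{remark:torus}
Theorem \ref{theorem:DX} is false for arbitrary domains. Start with the Laurent polynomial ring in $u,v$ with $uv=-vu$, and adjoin the commuting derivations $u\partial_u$ and $v\partial_v$. The resulting Ore extension $B$ is a domain. It is free of rank four over the subring generated by $u^{\pm2}$, $v^{\pm2}$ and the two derivations, which is $D(\CC^*\times\CC^*)$. No ring $Q(U)$ contains $B$, since nonzero elements of $Q(U)$ cannot anticommute. In particular, $B$ is not of the form $D(Y)$. The subring is the fixed ring of the sign changes of $u$ and $v$. So Theorem 1 of \cite{Tik}, stated in the arXiv version for all domains with fixed ring $D(X)$, also needs an additional hypothesis.
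\end{remark}

\begin{remark}
A simple ring can be finite over $A_1$ while being Morita equivalent to $D(\CC^*)$. Repeat the construction in Theorem \ref{theorem:ranks} with $V=\CC[x^{\pm1},y]$ and $f=xy^2+(x^2+x^{-1})y$. Then $V$ is free of rank two over $D(\CC^*)=\CC\langle x^{\pm1},\nabla_x\rangle$. Since $\nabla_y(x^i)=x^{i+2}+2yx^{i+1}+x^{i-1}$, it is generated by $x^{-1},1,x$ over $A_1=\CC\langle y,\nabla_y\rangle$. So the ring of $D(\CC^*)$-linear endomorphisms of $V$, which is isomorphic to the ring of $2\times2$ matrices over $D(\CC^*)$, is a finitely generated module over this copy of $A_1$.
\end{remark}

It remains to prove Theorem \ref{theorem:symbols}, which was used in Proposition \ref{proposition:reduction}.

\section{Bounds on symbols}\label{section:symbols}

In this section $U$ is a quantization over $\CC$, and degrees and symbols are those of $Q(U)$. We will count symbols in a Weyl algebra inside $Q(U)$, which requires control of the cancellation of leading terms.

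Let $u_1,\dots,u_s$ be nonzero elements of $U$ whose symbols generate $\gr U$. Let $V_l\subset U$ be the span of the words of length at most $l$ in the $u_i$, and $P_l\subset\gr U$ the span of the monomials of length at most $l$ in the $\sigma(u_i)$.

\begin{lemma}\label{lemma:straighten}
There is a constant $c$ such that $\sigma(u)\in P_{cl}$ for all $l$ and all $0\neq u\in V_l$.
\end{lemma}
\begin{proof}
Take the reduced Gr\"obner basis of the ideal of relations among the $\sigma(u_i)$, for a term order refining length. Its elements are homogeneous for the grading of $\gr U$. The standard monomials form a basis of $\gr U$. We call the corresponding ordered words in the $u_i$ standard. Each commutator $[u_i,u_j]$, and the lift of each element of the Gr\"obner basis, is a linear combination of words of lower degree. Let $c_0$ bound the lengths of these finitely many words.

By reordering and the division algorithm, a word of length $l$ and degree $\delta$ is a linear combination of standard words of length at most $l$ and of words of degree less than $\delta$ and length at most $l+c_0$. By induction on $\delta$, it is a linear combination of standard words of length at most $l+c_0\delta$. Since $\delta\leq l\max_i\deg u_i$, the claim follows.
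\end{proof}

\begin{lemma}\label{lemma:bezout}
Let $Z\subset\CC^s$ be an affine variety and $L\subset\CC(Z)$ a subfield of transcendence degree $\tau$ over $\CC$. The functions in $L$ that are restrictions of polynomials of degree at most $l$ form a space of dimension $O(l^\tau)$.
\end{lemma}
\begin{proof}
Write $L=\CC(Z')$ for a variety $Z'$. Choose a smooth point $z\in Z$ at which the rational map $Z\dashrightarrow Z'$ is defined and flat, and whose image $z'$ is a smooth point. By faithful flatness, $\cO_{Z,z}\cap L=\cO_{Z',z'}$. By B\'ezout's theorem, a polynomial of degree at most $l$ that is nonzero on $Z$ vanishes at $z$ to order at most $l\deg Z$. So the space in question embeds in $\cO_{Z',z'}/\mathfrak m_{z'}^{\,l\deg Z+1}$.
\end{proof}

\begin{theorem}\label{theorem:symbols}
Every subalgebra of $Q(U)$ isomorphic to $A_n(\CC)$ contains $2n$ elements with algebraically independent symbols.
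\end{theorem}
\begin{proof}
Write its generators with a common denominator, $z_i=t^{-1}v_i$ with $t,v_i\in U$. We may assume that $t$ and the $v_i$ are among $u_1,\dots,u_s$. Choose $h\in\NN$ with $\deg z_i\leq h$ for all $i$, and let $W_j$ be the span of the products of at most $j$ generators.

Let $0\neq a\in W_j$. Since the characteristic is zero, a suitable sequence of at most $j$ of the operators $\ad z_i$ takes $a$ to a nonzero scalar. Each of them raises the degree by at most $h$. Therefore
\begin{equation}\label{eq:depth}
\deg a\geq-hj.
\end{equation}
On the other hand, a product of at most $j$ generators has weight at most $hj$ in the sense of Lemma \ref{lemma:words}. Apply that lemma $2hj+1$ times with $d=1$. The product becomes a sum of terms $t^{-i}v$ with $v\in V_i$ and $i\leq N:=(2h+1)j$, plus a remainder of degree less than $-hj$. As $t^{-i}V_i\subset t^{-N}V_N$, we get
$$
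a=t^{-N}u+\varepsilon\qquad\text{with } u\in V_N\text{ and }\deg\varepsilon<-hj.
$$
By \eqref{eq:depth}, $u\neq0$ and $\sigma(a)=\sigma(t)^{-N}\sigma(u)$. By Lemma \ref{lemma:straighten}, $\sigma(a)$ is a polynomial of degree at most $(c+1)N$ in $\sigma(t)^{-1},\sigma(u_1),\dots,\sigma(u_s)$.

Let $L$ be the field generated over $\CC$ by the symbols of all nonzero elements of the Weyl algebra, and let $\tau$ be its transcendence degree. The symbols of the nonzero elements of $W_j$ span a space of dimension $\dim W_j$. Lemma \ref{lemma:bezout} for $Z=\Spec(\gr U)[\sigma(t)^{-1}]$ now gives
$$
\binom{j+2n}{2n}=\dim W_j=O(j^\tau).
$$
Hence $\tau\geq2n$.
\end{proof}

\end{document}
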